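\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LN}{\mathcal{N}}
\newcommand{\LH}{\mathcal{H}}
\newcommand{\LD}{\mathcal{D}}
\newcommand{\LW}{\mathcal{W}}
\newcommand{\tR}{\mathsf{R}}
\newcommand{\tA}{\mathsf{A}}
\newcommand{\tD}{\mathsf{D}}
\newcommand{\tN}{\mathsf{N}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\Inf}{\mathsf{Inf}}
\DeclareMathOperator{\sz}{sc}
\DeclareMathOperator{\lst}{list}
\DeclareMathOperator{\forest}{forest}
\DeclareMathOperator{\hist}{hist}
\DeclareMathOperator{\weak}{weak}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\ex}{ex}

\title{The Exact Cost of Determinizing B\"uchi Automata with a Given SCC Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{plain}
\maketitle

\begin{abstract}
Determinizing a nondeterministic B\"uchi automaton is the expensive step of many procedures for synthesis and probabilistic verification.
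Li, Turrini, Feng, Vardi and Zhang showed how to perform it one strongly connected component (SCC) at a time, and bounded the size of the resulting deterministic Emerson-Lei automaton in terms of the types and sizes of the SCCs.
We replace their bound by the exact one.
For every sequence of SCC types and sizes, we give a construction and a lower bound that agree to the last state, whatever the acceptance formula.
The costs of the SCCs that are not inherently weak multiply, while the costs of the breakpoints of inherently weak SCCs add up, with exactly two exceptions.
We then refine the bound by a width parameter, which gives single exponential determinization, with optimal base, for automata of bounded total width.
Our automata use quadratically many colors, and we show that linearly many do not suffice at the optimal number of states.
\end{abstract}

\section{Introduction}

Nondeterministic B\"uchi automata (NBAs) are a standard way to describe $\omega$-regular properties.
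Reactive synthesis and probabilistic model checking usually need a deterministic automaton for the property, and its size governs their running time.
Safra~\cite{Safra} determinized NBAs with $n$ states using $2^{O(n\log n)}$ states.
Piterman~\cite{Piterman} and Schewe~\cite{Schewe} refined his construction.
Schewe's history trees give $O((1.65n)^n)$ states, which is optimal for transition-based Rabin automata~\cite{CZ}.

These bounds depend only on $n$, although NBAs arising in practice often have many small strongly connected components (SCCs).
Li, Turrini, Feng, Vardi and Zhang~\cite{LTFVZ} exploit this.
They distinguish inherently weak SCCs (IWCs), deterministic accepting SCCs (DACs) and nondeterministic accepting SCCs (NACs).
If $W$ is the union of the IWCs, and $D^i$ and $N^j$ are the DACs and the NACs, their main theorem gives a deterministic Emerson-Lei automaton (DELA) with $3n+1$ colors and at most
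\begin{equation}\label{eq:old}
3^{|W|}\cdot\prod_i 3\,|D^i|!\cdot\prod_j 2\,(|N^j|!)^2
\end{equation}
states.

In this paper we determine the best possible bound of this kind.
Improving the factors of~\eqref{eq:old} one by one does not settle the question.
A deterministic automaton may share memory between SCCs, and an Emerson-Lei formula may do work that is otherwise done by states.
We find out precisely how much can be saved in these ways.

\paragraph*{\bf Contributions.}
First, for every sequence $\sigma$ of SCC types and sizes, we show that the worst-case number of DELA states is exactly an explicit number $B(\sigma)$ (cf.\ Theorem~\ref{thm:main}).
The lower bound rests on a \emph{direct product} lemma for DACs and NACs and on a \emph{direct sum} lemma for IWCs.
In particular, the product form of~\eqref{eq:old} is not optimal.
For $k$ accepting IWCs of three states that follow one nonaccepting initial state, \eqref{eq:old} gives $3\cdot27^k$, while the exact value is $(19k/8+1)8^k+1$.
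We also obtain the exact costs for weak and elevator automata (cf.\ Corollary~\ref{cor:classes}).

Second, we treat accepting IWCs and NACs by a single construction, governed by the number of disjoint paths that can avoid accepting transitions forever.
If these \emph{widths} add up to $\nu$, our bound is optimal up to a factor $2^{O(\nu+1)}$ (cf.\ Theorem~\ref{thm:width}).
For fixed $\nu$ the cost is $\Theta((2\nu+3)^n)$, however large the NACs are.

Third, our automata use $O(n^2)$ colors, and at most $2n$ if there is no NAC.
The increase over $3n+1$ is unavoidable: state-optimal DELAs may need $\Omega(n^2/\log^2n)$ colors (cf.\ Theorem~\ref{thm:colors}).

Complete proofs are in Appendix~\ref{app}.

\section{Preliminaries}

An NBA $\A=(Q,\iota,\delta,F)$ has an initial state $\iota$, transitions $\delta\subseteq Q\times\Sigma\times Q$, and accepting transitions $F\subseteq\delta$.
A run is accepting if it takes transitions of $F$ infinitely often.
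NBAs may be incomplete.
We assume that every state is reachable and accepts some word, since the other states can be deleted.

A DELA is a complete deterministic automaton whose transitions carry sets of colors.
Its acceptance formula is a positive Boolean combination of atoms $\Inf(c)$ and $\Fin(c)$, which say that color $c$ occurs infinitely or finitely often.
It is a Rabin automaton if the formula is a disjunction of pairs $\Fin(c)\wedge\Inf(c')$.
We write $\sz(L)$ for the least number of states of a DELA for $L$, with no limit on the colors or the formula.

SCCs are always maximal.
An SCC has type $\tR$ if it contains no accepting transition.
It has type $\tA$ if it contains one and each of its cycles does.
These two types are the IWCs.
Any other SCC has type $\tD$ (a DAC) if each of its states has at most one successor inside it on each letter, and type $\tN$ (a NAC) otherwise.

\begin{definition}
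A \emph{signature} is a sequence $\sigma=((\tau_1,n_1),\dots,(\tau_k,n_k))$ of types and positive integers, where $\tau_k\ne\tR$, and $n_j\ge2$ whenever $\tau_j=\tN$.
An NBA \emph{has signature} $\sigma$ if its SCCs can be listed as $C_1,\dots,C_k$ so that $\iota\in C_1$, no transition leads to an earlier SCC, and $C_j$ has type $\tau_j$ and $n_j$ states.
\end{definition}

Every NBA has a signature, and every run eventually stays in one SCC.

\begin{definition}
The \emph{width} of an SCC $C$ is the largest number of infinite paths inside $C$ that read a common word, take no accepting transition, and are in pairwise different states at all times.
\end{definition}

The width is at most $|C|$.
An SCC with an accepting transition has width $0$ exactly if its type is $\tA$.

A \emph{position} is a word in $\{0,1\}^*$.
A \emph{tree} is a finite, possibly empty, prefix-closed set of positions, called its \emph{nodes}.
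Let $f(s)$ be the number of maps from an $s$-element set to positions whose image is a tree.
For $s\ge1$, let $h(s)$ count those maps that use no position starting with $1$.
Splitting at the root gives $f(0)=1$ and, for $s\ge1$,
\begin{equation}\label{eq:rec}
h(s)=\sum_{b=0}^{s-1}\binom sb f(b),\qquad f(s)=\sum_{o=1}^s\binom so h(o)f(s-o).
\end{equation}
We put
\[
\lst(n)=\sum_{s=0}^n\binom ns s!,\quad
\forest(n)=\sum_{s=0}^n\binom ns f(s),\quad
\hist(n)=\sum_{s=1}^n\binom ns h(s).
\]
For $n\ge1$ we have $\lst(n)=\lfloor e\,n!\rfloor$, and $\hist(n)$ is the number of history trees of~\cite{Schewe}.
The exponential generating function of $\forest$ is $e^x\sum_k\Cat_k(e^x-1)^k$, where $\Cat_k$ is the $k$-th Catalan number.
Its value at $x=\ln(5/4)$ is $5/2$, so $\forest(n)\le\frac52\cdot4.49^n\,n!$.

\section{Determinization Algorithms for SCCs}\label{sec:local}

Fix an NBA and an input word.
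We describe one step, in which the letter $a$ takes the set $S$ of reached states to $S'=\delta(S,a)$.
In a step, some indices or positions are \emph{kept}, and some of the kept ones \emph{flash}.
An index or position \emph{succeeds} if it is kept in all but finitely many steps and flashes infinitely often.
The lemmas of this section hold wherever in the word the construction is started.

\subsection{Successor Computation inside DACs}

For a deterministic SCC $C$ we use the idea of~\cite{LTFVZ} and store $S\cap C$ as a list.
Replace each entry by its $a$-successor in $C$.
Drop an entry if this successor does not exist or occurs earlier in the list.
Then append the remaining states of $S'\cap C$ in a fixed order.
An index $j$ of the old list is kept if none of the first $j$ entries is dropped.
It flashes if, in addition, the $j$-th entry takes an accepting transition inside $C$.

\begin{lemma}\label{lem:list}
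(1) Some accepting run eventually stays in $C$ if and only if some index succeeds.
(2) There are $\lst(|C|)$ lists.
\end{lemma}

\subsection{Successor Computation inside IWCs and NACs}

We now handle a \emph{group} of SCCs together.
Each SCC $C$ of the group has a \emph{budget} $\nu\le|C|$ that is at least its width, and it may use at most $\nu$ tree nodes.
One further set of states, the \emph{probe}, is shared by the whole group.

Positions are totally ordered by $v0x\prec v\prec v1y$.
The \emph{cone} of $v$ is the interval $v\{0,1\}^*$.
A \emph{gap} of a tree $T$ is a position outside $T$ all of whose proper prefixes are in $T$; there are $|T|+1$ gaps.
For a node $v$, let $v^-$ be the gap of the form $v01^j$.
The one remaining gap has the form $1^j$ and is called the \emph{last gap}.

A \emph{labelling} of $C$ consists of a tree $T$ with $|T|\le\nu$ and a map $t$ from $S\cap C$ to the nodes and gaps of $T$.
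Every node must be occupied by some state, and a gap may be occupied only if $|T|=\nu$.
The probe is a nonempty set $O$ of states that lie at one gap $g$ of one SCC $C$.
It is present exactly when some gap in the group is occupied.
A step has four parts.
\begin{description}
\item[Move.]
Each transition $(p,a,p')$ inside $C$ with $p\in S$ offers a position to $p'$.
The offer is $t(p)^-$ if $t(p)$ is a node and the transition is accepting, and $t(p)$ otherwise.
Each state of $S'\cap C$ takes its least offer, or the last gap if it has none.
\item[Prune.]
For each prefix-minimal unoccupied node $v$, delete all nodes strictly below $v$.
If the cone of $v0$ is occupied, move its states to $v$, move the states in the cone of $v1$ to $v1$, and let $v$ flash.
Otherwise delete $v$ too, and move all states in its cone to $v$.
The nodes that are not deleted are kept.
\item[Refill.]
While $|T|<\nu$ and some gap is occupied, turn an occupied gap into a node.
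Take the gap of the probe first if it is occupied, and otherwise the least occupied gap.
\item[Probe.]
Let $O'$ consist of the states of $\delta(O,a)\cap C$ that are now at $g$.
If $O'\ne\emptyset$ and $g$ is still a gap, the probe \emph{persists} and becomes $O'$.
Otherwise it becomes the set of all states at the next occupied gap after $(C,g)$, if there is one.
Here ``next'' refers to a fixed cyclic order on the finitely many pairs of an SCC and a position no longer than its budget.
If there was no probe, we take the first occupied gap in a fixed order.
\end{description}
To start the construction, we take empty trees, put all states at $\varepsilon$, refill, and place the probe.

With budget $0$ the tree is empty, and the probe is a breakpoint set~\cite{MH} that visits the SCCs in turn.
With budget $|C|$ no gap stays occupied.
Reading $v0$ as the first child and $v1$ as the next sibling of $v$, we then have a forest of history trees.

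\begin{lemma}\label{lem:tree}
(1) Some accepting run eventually stays in an SCC of the group if and only if a position of one of these SCCs succeeds or the probe persists in all but finitely many steps.
(2) An SCC $C$ has at most $4^\nu(2\nu+2)^{|C|}$ labellings, and exactly $\forest(|C|)$ if $\nu=|C|$.
There are at most $4^\nu(2\nu+3)^{|C|}$ pairs of a labelling and a possibly empty set of states at one of its gaps.
\end{lemma}

The reason why $\nu$ nodes suffice is that $\nu$ permanent nodes and a permanent probe carry $\nu+1$ disjoint paths, one of which must be accepting.

Success of a position is a Rabin pair, but there are $2^\nu-1$ positions that can be nodes.
A superimposed code~\cite{KS} lets them share colors.

\begin{lemma}\label{lem:code}
For an SCC with budget $\nu$, the steps can be colored with $12\nu(\nu+1)$ colors so that an Emerson-Lei formula expresses that some position succeeds.
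\end{lemma}

\section{Lower Bounds for Combinations of SCCs}

A \emph{marked relation} on a finite set $P$ is a set of edges $m\subseteq P\times P$, some of which are marked.
We write $m(O)$ for the image of a set $O$.
As for Yan's full automata~\cite{Yan}, we use marked relations as letters.
Let $\LN(P)$ consist of the words that have an infinite path, starting at any time, with infinitely many marked edges.
Let $\LD(P)$ be the same language over the alphabet of marked partial functions, and $\LH(P)$ the same language over the letters with $m(P)=P$.
They model a NAC and a DAC that can be entered at any time, and a NAC that can no longer be entered.

For an accepting IWC $C$ we use letters $(m,Y)$, where $m$ is a relation on $C$ and $Y\subseteq C$ is the set of entering states.
The reached set is initially empty and changes from $P$ to $m(P)\cup Y$.
Let $\LW(C)$ consist of the words that have an infinite path from a state reached at some time.

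The language $L\oplus L'$, over the product alphabet, consists of the words whose first projection is in $L$ or whose second projection is in $L'$.
An empty $\oplus$ is the empty language over one letter.
A language $L$ is \emph{resettable} if it has a letter $\#$ such that $u\#w\in L\Leftrightarrow w\in L$ for all $u,w$, and no word of $L$ contains $\#$ infinitely often.
The languages $\LN(P)$, $\LD(P)$ and $\LW(C)$ are resettable, and $\oplus$ preserves this property.

\begin{lemma}[direct product]\label{lem:product}
If $L'$ is resettable and $\omega$-regular and $|P|=s\ge1$, then
\begin{gather*}
\sz(\LD(P)\oplus L')\ge s!\,\sz(L'),\qquad \sz(\LH(P)\oplus L')\ge h(s)\sz(L'),\\
\sz(\LN(P)\oplus L')\ge f(s)\sz(L').
\end{gather*}
\end{lemma}

The proof recovers a list or forest from the state of an arbitrary DELA, one set at a time.
If a state were compatible with two different sets, it would have an accepting and a rejecting loop with the same transitions.

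IWCs behave differently.
Let $(C_j)_{j\in J}$ be sets of sizes $n_j\ge2$.
Call $J$ \emph{critical} if $|J|\in\{2,3\}$ and $n_j=2$ for all $j\in J$.
Put
\[
\weak(J)=\begin{cases}
6^{|J|}&\text{if $J$ is critical,}\\[2pt]
1+\sum_{j\in J}(3^{n_j}-2^{n_j})\prod_{l\in J\setminus\{j\}}2^{n_l}&\text{otherwise.}
\end{cases}
\]

\begin{lemma}[direct sum]\label{lem:sum}
$\sz\big(\bigoplus_{j\in J}\LW(C_j)\big)\ge\weak(J)$.
\end{lemma}

The second line counts the states needed with one shared probe.
In the two critical cases, separate probes are cheaper: they give $36$ and $216$ states instead of $41$ and $241$.
The lemma says that no other scheme ever does better.

\section{Optimal Determinization of NBAs to DELAs}\label{sec:global}

Let $\A$ have $n$ states and signature $\sigma$.
Let $J_i$ be the set of indices $j>i$ with $\tau_j=\tA$ and $n_j\ge2$.
The \emph{head} of a nonempty set $S\subseteq Q$ is the first SCC that it meets.
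No run can enter the head from outside.

\paragraph*{\bf Macrostates.}
A macrostate contains the reached set $S$.
If $S$ is empty or its head has type $\tA$, it contains nothing else.
Otherwise, if the head is $C_i$, it also contains
\begin{itemize}
\item a list for each later SCC that is a DAC or a one-state SCC of type $\tA$;
\item a labelling with budget $n_j$ for each NAC $C_j$ with $j\ge i$;
\item a labelling with budget $0$ for each $C_j$ with $j\in J_i$.
\end{itemize}
The labelled SCCs form one group, whose probe is stored as well.
If $J_i$ is critical, we instead give each $C_j$ with $j\in J_i$ its own group and put the NACs in the first of them.
The construction is also correct without this exception; we call that the \emph{one-probe variant}.

\paragraph*{\bf Transition function.}
We update $S$ by the subset construction.
If the head is unchanged, we update the other data as in Section~\ref{sec:local}.
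Initially, and whenever the head changes, we start them afresh.
In a step that does not update a list, labelling or probe, nothing in it is kept or persists.

\paragraph*{\bf Colors and acceptance formula.}
A transition has color $c_0$ if the head has type $\tA$, or if it has type $\tD$ and a state of $S$ takes an accepting transition inside it.
It has color $c_g$ unless the $g$-th probe persists.
Each list index has two colors, for not being kept and for flashing.
Each NAC has the colors of Lemma~\ref{lem:code}.
The formula is the disjunction of $\Inf(c_0)$, the atoms $\Fin(c_g)$ of the probes, and the formulas saying that some index or position succeeds.

\medskip
To count the macrostates, we give $C_j$ a weight $\alpha_j$ as head and a weight $\beta_j$ as a later SCC:
\[
\begin{array}{c|cccc}
\tau_j&\tR&\tA&\tD&\tN\\\hline
\alpha_j&\;2^{n_j}-1\;&\;2^{n_j}-1\;&\;2^{n_j}-1\ \ (n_1\text{ if }j=1)\;&\hist(n_j)\\
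\beta_j&2^{n_j}&2^{n_j}&\lst(n_j)&\forest(n_j)
\end{array}
\]
We define
\[
B(\sigma)=1+\sum_{i:\,\tau_i=\tA}\alpha_i\,2^{n_{i+1}+\dots+n_k}
+\sum_{i:\,\tau_i\ne\tA}\alpha_i\weak(J_i)\prod_{j>i,\ j\notin J_i}\beta_j .
\]

\begin{theorem}\label{thm:main}
Let $\sigma$ be any signature and $n=\sum_jn_j$.
\begin{enumerate}
\item[(1)] Every NBA with signature $\sigma$ has an equivalent DELA with at most $B(\sigma)$ states and at most $2n+12\sum_{\tau_j=\tN}n_j(n_j+1)$ colors.
Recoloring turns it into an equivalent Rabin automaton.
\item[(2)] There is an NBA $\A_\sigma$ with signature $\sigma$ such that every equivalent DELA has at least $B(\sigma)$ states.
\end{enumerate}
\end{theorem}

The optimal bound in the parameters of~\eqref{eq:old} is thus the maximum of $B(\sigma)$ over the signatures with these parameters.
The next corollary gives it in closed form up to a factor $9/2$.
Call an NBA \emph{weak} if it has only IWCs, and an \emph{elevator} automaton~\cite{HLS} if it has no NAC.

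\begin{corollary}\label{cor:classes}
The worst-case number of states of an equivalent DELA is
\begin{enumerate}
\item[(1)] at most $U=3^{|W|}\prod_i\lst(|D^i|)\prod_j\forest(|N^j|)$ for given $|W|$, $|D^i|$ and $|N^j|$, and at least $\frac29U$ if $|W|\ge1$;
\item[(2)] exactly $3^{n-1}+1$ for weak NBAs with $n$ states;
\item[(3)] exactly $\lfloor e\,(n-1)!\rfloor+2^{n-1}$ for elevator NBAs with $n\ge10$ states.
\end{enumerate}
\end{corollary}

The bounds stated in~\cite{LTFVZ} for the last two classes are $3^n$ and $\Theta(n!)$.
The true order for elevator automata is smaller by a factor $n$.

Lowering the budgets gives a finer bound.
Put $\nu_j=0$ for type $\tA$, choose $1\le\nu_j\le n_j$ for type $\tN$, and let $\nu=\sum_j\nu_j$.
Define
\begin{align*}
\Phi_0&=\prod_{\tau_j=\tR}2^{n_j}\prod_{\tau_j=\tD}\lst(n_j)\prod_{\tau_j\in\{\tA,\tN\}}(2\nu_j+2)^{n_j},\\
\Phi&=\Phi_0\cdot\Big(1+\sum_{\tau_j\in\{\tA,\tN\},\ n_j\ge2}\Big(\frac{2\nu_j+3}{2\nu_j+2}\Big)^{n_j}\Big).
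\end{align*}

\begin{theorem}\label{thm:width}
Consider the NBAs with signature $\sigma$ in which each NAC $C_j$ has width at most $\nu_j$.
(1) Each of them has an equivalent DELA with at most $4^\nu\Phi$ states and $2n+12\sum_j\nu_j(\nu_j+1)$ colors.
(2) If $\tau_1=\tR$, one of them requires at least $\Phi/(4(\nu+2)14^\nu)$ states.
\end{theorem}

\begin{corollary}\label{cor:width}
Fix $\nu\ge0$.
For NBAs with $n$ states whose DACs and NACs have total width at most $\nu$, the worst-case number of DELA states is $\Theta((2\nu+3)^n)$.
\end{corollary}

Finally, the number of colors in Theorem~\ref{thm:main} cannot be made linear.

\begin{theorem}\label{thm:colors}
Let $\sigma=((\tR,1),(\tN,n))$.
Every DELA for $\A_\sigma$ with $B(\sigma)$ states has $\Omega(n^2/\log^2n)$ colors.
\end{theorem}

\section{Related Work}

The closest work is~\cite{LTFVZ}, from which we take the classification of SCCs, the lists for DACs, and the composition by a disjunction.
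L\"oding and Pirogov~\cite{LP} had earlier run separate determinizations for different SCCs, linked by a common ranking.
Our labellings adapt the trees of Safra~\cite{Safra} and Schewe~\cite{Schewe}, and the gain from $2(n!)^2$ to $\forest(n)$ for one NAC is essentially Schewe's.
Round-robin and shared breakpoints, and a special treatment of initial deterministic SCCs, occur in the modular complementation of Havlena et al.~\cite{Mix}, which is developed further in~\cite{Kofola}.
The additions here are the node budget, the single probe that makes it sufficient, and the matching lower bounds.

Fisman and Lustig~\cite{FL} also organize determinization by a width, that of the skeleton of a reduced split tree.
Ours is a different parameter: it belongs to one SCC and counts only paths without accepting transitions.

Yan~\cite{Yan} proved a lower bound of about $(0.76n)^n$ for the common acceptance conditions.
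Colcombet and Zdanowski~\cite{CZ} proved the lower bound $\hist(n)$ for Rabin automata, using memory in games.
Both bounds depend on $n$ alone, while our concern is how the costs of several SCCs combine.
Our proofs find disjoint subautomata recursively, a pattern also used for the minimality of Zielonka-tree parity automata~\cite{CCFL}.
The last step in the proof of Theorem~\ref{thm:colors} is Bassalygo's counting argument for cover-free families; see~\cite{DR}.

\section{Conclusion and Future Work}

We determined the exact state cost of B\"uchi determinization for every SCC signature.
Handling DACs and NACs independently is optimal, whereas accepting IWCs should share one breakpoint, except in two small cases.

Some questions remain.
Theorem~\ref{thm:width} leaves a factor $2^{O(\nu+1)}$, and the bounds on colors differ by a factor $\log^2n$.
The formula of Lemma~\ref{lem:code} has few colors but can be exponentially long.
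Our witnesses use exponentially large alphabets, and we do not know the exact costs over a fixed alphabet.
We have not implemented the construction.

\begin{thebibliography}{99}
\bibitem{Kofola} O.~Alexaj, V.~Havlena, L.~Hol\'ik, O.~Leng\'al, Y.~Li, N.~Mazzocchi. Kofola 1.0: a modular approach to $\omega$-regular complementation and inclusion checking. arXiv:2605.15390, 2026.
\bibitem{CCFL} A.~Casares, T.~Colcombet, N.~Fijalkow, K.~Lehtinen. From Muller to parity and Rabin automata: optimal transformations preserving (history) determinism. TheoretiCS, 2024.
\bibitem{CZ} T.~Colcombet, K.~Zdanowski. A tight lower bound for determinization of transition labeled B\"uchi automata. ICALP 2009.
\bibitem{DR} A.~G.~D'yachkov, V.~V.~Rykov. Bounds on the length of disjunctive codes. Problems of Information Transmission 18(3), 1982.
\bibitem{FL} D.~Fisman, Y.~Lustig. A modular approach for B\"uchi determinization. CONCUR 2015.
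\bibitem{Mix} V.~Havlena, O.~Leng\'al, Y.~Li, B.~\v{S}mahl\'ikov\'a, A.~Turrini. Modular mix-and-match complementation of B\"uchi automata. TACAS 2023. arXiv:2301.01890.
\bibitem{HLS} V.~Havlena, O.~Leng\'al, B.~\v{S}mahl\'ikov\'a. Sky is not the limit: tighter rank bounds for elevator automata in B\"uchi automata complementation. TACAS 2022.
\bibitem{KS} W.~H.~Kautz, R.~C.~Singleton. Nonrandom binary superimposed codes. IEEE Transactions on Information Theory 10(4), 1964.
\bibitem{LTFVZ} Y.~Li, A.~Turrini, W.~Feng, M.~Y.~Vardi, L.~Zhang. Divide-and-conquer determinization of B\"uchi automata based on SCC decomposition. CAV 2022. arXiv:2206.13739.
\bibitem{LP} C.~L\"oding, A.~Pirogov. New optimizations and heuristics for determinization of B\"uchi automata. ATVA 2019.
\bibitem{MH} S.~Miyano, T.~Hayashi. Alternating finite automata on $\omega$-words. Theoretical Computer Science 32, 1984.
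\bibitem{Piterman} N.~Piterman. From nondeterministic B\"uchi and Streett automata to deterministic parity automata. Logical Methods in Computer Science 3(3), 2007.
\bibitem{Safra} S.~Safra. On the complexity of $\omega$-automata. FOCS 1988.
\bibitem{Schewe} S.~Schewe. Tighter bounds for the determinisation of B\"uchi automata. FoSSaCS 2009.
\bibitem{Yan} Q.~Yan. Lower bounds for complementation of $\omega$-automata via the full automata technique. Logical Methods in Computer Science 4(1), 2008.
\end{thebibliography}

\appendix
\section{Formal Proofs}\label{app}

\subsection{Proof of Lemma~\ref{lem:list}}

The index of a run that stays in $C$ never increases, so it is eventually a constant $j$.
From then on $j$ is kept, and it flashes whenever the run takes an accepting transition.
Conversely, if $j$ succeeds, the $j$-th entries eventually form an accepting path from a reached state.
The count is the definition of $\lst$.
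\qed

\subsection{Proof of Lemma~\ref{lem:tree}}

For a node $v$, let $\Lambda_v$ consist of $v$ and the cone of $v0$.
It is an initial segment of the cone of $v$.
The definition of Move gives the following facts.
\begin{itemize}
\item[(M1)] Move does not increase the position of a path inside $C$.
It strictly decreases it if the path is at a node and takes an accepting transition.
\item[(M2)] A state moved to a node $v$ has a nonaccepting transition from a state at $v$.
A state moved into the cone of $v0$ has a transition from a state in that cone, or an accepting transition from a state at $v$.
\end{itemize}

\subsubsection*{Statement (1): soundness.}
Suppose $v$ succeeds.
Once $v$ is always kept, Prune moves no state into or out of $\Lambda_v$, and it moves states between $v$ and the cone of $v0$ only at a flash of $v$.
After a flash this cone is empty.
By (M2), every state at $v$ just after a flash is therefore reached from a state at $v$ just after the previous flash, by a path with an accepting transition.
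K\"onig's lemma gives an accepting run.

Suppose the probe persists from some time on, at a gap of $C$.
Refill never turns this gap into a node, so $|T|=\nu$ after every Prune.
Hence the same $\nu$ nodes are kept forever.
If one of them flashes infinitely often, we are in the previous case.
Otherwise, from some time on, (M2) and K\"onig's lemma give an infinite path that stays at each of these nodes.
The probe gives one more.
These $\nu+1$ paths are in different states at all times.
As the width is at most $\nu$, one of them has infinitely many accepting transitions.

\subsubsection*{Statement (1): completeness.}
Let an accepting run $\rho$ eventually stay in $C$, and suppose that no position succeeds.
Let $T^*$ be the tree of the positions of $C$ that are kept in all but finitely many steps.
From some time on they are always kept and never flash.
Prune then moves states only within the cones of the gaps of $T^*$.
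These cones and the nodes of $T^*$ partition the positions into finitely many intervals.
By (M1), $\rho$ eventually stays in one interval, and this is not a node.
So it is the cone of a gap $v$ of $T^*$.
We consider only later steps.

Suppose that after some step $v$ is a node and $\rho$ is in $\Lambda_v$.
By (M1), $\rho$ is in $\Lambda_v$ after the next Move.
So Prune keeps $v$ and leaves $\rho$ in $\Lambda_v$.
By induction $v\in T^*$, a contradiction.
In particular Refill never turns $v$ into a node, because $\rho$ would then be at $v$.
Since $v\notin T^*$, it follows that eventually $v$ is always a gap, occupied by $\rho$.

From then on the probe is present and never skips $(C,v)$.
If it failed to persist infinitely often, it would at some time be placed on all states at $v$.
It would then contain the state of $\rho$ and persist forever, a contradiction.

\subsubsection*{Statement (2): complexity.}
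Extend $T$ to a tree $T^+$ with exactly $\nu$ nodes.
The map $t$ uses only nodes and gaps of $T^+$, and $T$ is the set of occupied nodes of $T^+$.
Each state of $C$ is unreached or at one of $2\nu+1$ positions.
So there are at most $\Cat_\nu(2\nu+2)^{|C|}$ labellings.
Choosing a gap and a subset of its states gives at most $(\nu+1)\Cat_\nu(2\nu+3)^{|C|}$ pairs, and $(\nu+1)\Cat_\nu\le4^\nu$.
If $\nu=|C|$, no gap can be occupied, so the labellings are the maps from subsets of $C$ onto trees.
\qed

\subsection{Proof of Lemma~\ref{lem:code}}

Let $\nu\ge1$ and consider the positions of length less than $\nu$.
Choose $6\nu(\nu+1)$ sets $Z$ at random, including each position independently with probability $1/(\nu+1)$.
For a position $v$ and a tree $T$ with $|T|\le\nu$, a given set satisfies $v\in Z$ and $Z\cap T\subseteq\{v\}$ with probability at least $1/(e(\nu+1))$.
There are at most $8^\nu$ pairs $(v,T)$, and $8^\nu e^{-6\nu/e}<1$.
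So we can fix a family that contains such a set for every pair.

Give a step the color $\mathit{bad}_Z$ if no position of $Z$ is kept, and $\mathit{good}_Z$ if all kept positions of $Z$ flash.
The kept positions form a tree with at most $\nu$ nodes.
Hence $v$ is kept exactly if no $\mathit{bad}_Z$ with $v\in Z$ occurs.
A kept $v$ flashes exactly if some $\mathit{good}_Z$ with $v\in Z$ occurs.
The formula is
$\bigvee_v\big(\bigwedge_{Z\ni v}\Fin(\mathit{bad}_Z)\wedge\bigvee_{Z\ni v}\Inf(\mathit{good}_Z)\big)$.
\qed

\subsection{Proof of Lemma~\ref{lem:product}}

From now on all states of a DELA are reachable, and $qa$ is the successor of $q$ on the letter $a$.
A \emph{bottom SCC} of a graph is one that no edge leaves.
We use two observations repeatedly.

\paragraph{Two loops.}
Let $X$ be a finite strongly connected graph with edges of the form $(c,q)\xrightarrow{a}(c',qa)$, where $q$ is a state of a DELA $\E$.
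Let $(c,q),(c',q)\in X$, and fix an edge leaving $(c,q)$.
There are walks from $(c,q)$ to $(c,q)$ and from $(c,q)$ to $(c',q)$ that start with this edge and traverse every edge of $X$.
Their labels $z$ and $u$ are loops at $q$ that use the same set of transitions of $\E$.
So from $q$, $\E$ accepts both or neither of $z^\omega$ and $u^\omega$.

\paragraph{Test at $x$.}
Let $x\in O$, and let a word $u$ of relations start with the letter whose only edge is a marked loop at $x$.
Let $O'$ be the image of $O$ under $u$.
If $x\in O'$, then $u^\omega$ has an infinite path from $x$ with infinitely many marks.
If $x\notin O'$, then $u^\omega$ has no infinite path at all.

\medskip
We prove slightly more than the lemma, for use in Theorem~\ref{thm:width}.
For $\nu\in\mathbb N\cup\{\infty\}$, a superscript $\nu$ restricts the alphabet to the letters in which at most $\nu$ states have an outgoing unmarked edge.
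We claim that
\begin{align}
\sz(\LN^{\mu+\nu}(P)\oplus L')&\ge\sum_{\emptyset\ne O\subseteq P}\sz(\LH^\mu(O)\oplus\LN^\nu(P\setminus O)\oplus L'),\label{eq:N}\\
\sz(\LD(P)\oplus L')&\ge\sum_{x\in P}\sz(\LD(P\setminus\{x\})\oplus L'),\label{eq:D}\\
\sz(\LH^{\nu+1}(P)\oplus L')&\ge\sum_{V\subsetneq P}\sz(\LN^\nu(V)\oplus L').\label{eq:H}
\end{align}
With $\mu=\nu=\infty$, the lemma follows from these and~\eqref{eq:rec} by induction on $|P|$, for all resettable $L'$ at once.

Let $\E$ be a DELA for the language $L\oplus L'$ on a left-hand side.
Membership in $L$ does not depend on finite prefixes.
So, from any state, a word with infinitely many $\#$ in its second coordinate is accepted exactly if its first coordinate is in $L$.
Moreover, a state entered by a letter $(m,\#)$ accepts exactly $L\oplus L'$.
Suppose we restrict the first coordinate to a nonempty subalphabet.
Then every nonempty set of states closed under the restricted letters contains a DELA for the restricted language.
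It remains to find disjoint closed sets, one for each summand.

\subsubsection*{Inequality~\eqref{eq:N}.}
Take the graph on the pairs $(O,q)$ with $\emptyset\ne O\subseteq P$, in which $a=(m,\gamma)$ leads to $(m(O),qa)$ whenever $m(O)\ne\emptyset$.
Let $X$ be a bottom SCC and $X_O=\{q:(O,q)\in X\}$.
The fully marked letters $P\times O$ show that every $X_O$ is nonempty.

Suppose $q\in X_O\cap X_{O'}$ and $x\in O\setminus O'$.
Take two loops from $(O,q)$ that start with the test at $x$, paired with $\#$.
Then $z^\omega$ is accepted and $u^\omega$ is rejected, a contradiction.
So the sets $X_O$ are disjoint.

The set $X_O$ is closed under the letters whose relation is the union of a letter of $\LH^\mu(O)$ and a letter of $\LN^\nu(P\setminus O)$.
Over these letters the language is the one in the summand for $O$.

\subsubsection*{Inequality~\eqref{eq:D}.}
Use the same graph with singletons $O$ only.
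The letters used for nonemptiness and disjointness are then partial functions.
The set $X_{\{x\}}$ is closed under the letters that consist of an unmarked loop at $x$ and a marked partial function on $P\setminus\{x\}$.
This gives the summand for $x$.

\subsubsection*{Inequality~\eqref{eq:H}.}
Take the graph on the pairs $(V,q)$ with $V\subsetneq P$.
The letter $a=(m,\gamma)$ leads to $(V',qa)$, where $V'$ consists of $m(V)$ and the targets of the marked edges, provided $V'\ne P$.
Let $X$ be a bottom SCC and define $X_V$ as before.
For $x\notin V$, the star $\{x\}\times P$ with marks on $\{x\}\times V'$ leads from $V$ to $V'$.
So every $X_{V'}$ is nonempty.

Suppose $q\in X_V\cap X_{V'}$ and $x\in V'\setminus V$.
Take two loops from $(V,q)$ that start with the unmarked star $\{x\}\times P$, paired with $\#$.
This letter empties the tracked set.
All letters satisfy $m(P)=P$, so every path extends backwards to $x$.
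At the end of each loop, the tracked set therefore consists of the states reached from $x$ by a path with a mark.
Thus $u^\omega$ is accepted and $z^\omega$ is rejected, a contradiction.

Finally, fix $x\notin V$.
The set $X_V$ is closed under the letters that consist of the star $\{x\}\times P$, marked on $\{x\}\times V$, and any letter of $\LN^\nu(V)$.
A path with infinitely many marks eventually stays in $V$.
So over these letters the language is $\LN^\nu(V)\oplus L'$.
\qed

\subsection{Proof of Lemma~\ref{lem:sum}}

Let $\E$ be a DELA for the language.
A state $q$ determines the reached sets $P_j(q)$.
Indeed, $x\in C_j$ is reached exactly if $q$ accepts the word that has only a loop at $x$ in each letter and no entering states.
The \emph{support} of $q$ is $\{j:P_j(q)\ne\emptyset\}$.

\subsubsection*{Tracked sets.}
For $j\in J$, take the graph on the pairs $(O,q)$ with $\emptyset\ne O\subseteq P_j(q)$.
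A letter $a=(m_l,Y_l)_{l\in J}$ leads to $(m_j(O),qa)$ whenever $m_j(O)\ne\emptyset$.
Fix a bottom SCC and let $Q_j$ be the set of states occurring in it.
Each $q\in Q_j$ occurs with only one set $O_j(q)$.
Otherwise, two loops that start with the test at some $x\in O\setminus O'$, with all other relations empty, give a contradiction.
Thus
\begin{equation}\label{eq:track}
q\in Q_j,\ m_j(O_j(q))\ne\emptyset\quad\Longrightarrow\quad qa\in Q_j,\ O_j(qa)=m_j(O_j(q)).
\end{equation}
Call a nonempty set $I\subseteq J$ a \emph{face} if $\bigcap_{j\in I}Q_j\ne\emptyset$.
All singletons are faces.

\subsubsection*{Modes.}
Fix a nonempty $K\subseteq J$.
A letter is \emph{total} if every state of $C_j$ has an $m_j$-successor for $j\in K$, and $m_j=Y_j=\emptyset$ for $j\notin K$.
Total letters preserve the support $K$.
A \emph{mode} is a bottom SCC of the states with support $K$ under total letters.
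By~\eqref{eq:track}, a mode that meets $Q_j$ is contained in $Q_j$.
Put $I(M)=\{j:M\subseteq Q_j\}\subseteq K$ and
\[
u_K=\prod_{j\in K}(2^{n_j}-1),\qquad
\lambda_j=\frac{3^{n_j}-2^{n_j}}{2^{n_j}-1},\qquad
\Pi(I)=\prod_{j\in I}\lambda_j .
\]
We have $\lambda_j=5/3$ if $n_j=2$, and then call $j$ \emph{small}.
Otherwise $\lambda_j\ge19/7$, and we call $j$ \emph{large}.
Modes have three properties.
\begin{itemize}
\item[(a)] Every face $I\subseteq K$ is contained in some $I(M)$.
\item[(b)] $|M|\ge u_K\Pi(I(M))$.
\item[(c)] If $|I(M)|\ge2$, $I(M)\ne K$, and $I(M)\cap I(M')=\emptyset$ for all other modes $M'$, then $|M|\ge\frac53u_K\Pi(I(M))$.
\end{itemize}

For (a), start in $\bigcap_{j\in I}Q_j$.
Read the total letter with the identity relation and $Y_j=C_j$ for $j\in K$, and then total letters until a mode is reached.

For (b), choose nonempty sets $O'_j\subseteq P'_j\subseteq C_j$ for $j\in K$, with $O'_j=P'_j$ if $j\notin I(M)$.
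The total letter with $m_j=C_j\times O'_j$ and $Y_j=P'_j$ leads to a state of $M$ with reached sets $P'_j$ and, for $j\in I(M)$, tracked sets $O'_j$.
The $u_K\Pi(I(M))$ choices give different states.

For (c), name the indices so that $1,2\in I(M)$ and $3\in K\setminus I(M)$.
Restrict the graph used for index $3$ to the pairs $(O,q)$ in which $q\in Q_1\cup Q_2$ has support $K$.
Let $X$ be a bottom SCC of the restricted graph.
Total letters are always enabled in it.
They lead to a mode inside $Q_1$ or $Q_2$, which must be $M$.
So every state of $M$ occurs in $X$.

Suppose $(O,q),(O',q)\in X$ with $q\in M$ and $x\in O\setminus O'$.
For $i=1,2$, let $s_i$ have the identity on $C_i$, a loop at $x$, and no other edge, with exactly the states of the $C_j$, $j\in K$, entering.
Both letters are enabled at $(O,q)$.
Take two loops starting with $s_1$.
Both contain $s_1$ and $s_2$, so infinite paths can exist only in $C_3$.
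The test at $x$ gives a contradiction.
Hence the states of $M$ also determine a tracked set for index $3$, which follows total letters as in~\eqref{eq:track}.
The count in (b) gains the factor $\lambda_3\ge5/3$.

\subsubsection*{Counting one support.}
Let $N_K$ be the number of states with support $K$, and put $\ex(K)=N_K-u_K\sum_{j\in K}\lambda_j$.
Including the initial state, whose support is empty, $\E$ has at least
\begin{equation}\label{eq:total}
1+\sum_{j\in J}(3^{n_j}-2^{n_j})\prod_{l\ne j}2^{n_l}+\sum_{K\ne\emptyset}\ex(K)
\end{equation}
states.

For $I\ne\emptyset$ let $\Delta(I)=\Pi(I)-\sum_{j\in I}\lambda_j$.
Adding an index $j$ changes $\Delta$ by $(\Pi(I)-1)(\lambda_j-1)-1$.
This is positive unless $I\cup\{j\}$ consists of two small indices.
It exceeds $2$ if $|I|\ge2$ and $j$ is large.
Singletons have $\Delta=0$.
Two, three and four small indices give $-5/9$, $-10/27$ and $85/81$.
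So $\Delta\ge-5/9$, and $\Delta$ is negative only on critical sets.
We claim:
\begin{itemize}
\item[(d)] If $K$ is a face, then $\ex(K)\ge u_K\Delta(K)$.
\item[(e)] If $K$ is not a face, then $\ex(K)\ge0$.
If it also contains a face with two elements, then $\ex(K)\ge\frac59u_K$.
\end{itemize}
Claim (d) follows from (a) and (b).
For (e), group the modes with $I(M)\ne\emptyset$ into connected clusters, two modes being adjacent if their index sets meet.
By (a), the index sets of the clusters partition $K$.
The \emph{surplus} of a cluster is its number of states divided by $u_K$, minus the sum of the $\lambda_j$ over its indices.

In a cluster with several modes, order them so that each mode after the first shares an index with an earlier one.
By (b), the first contributes at least $-5/9$ to the surplus, and each later one at least $-5/9+5/3$.
So the surplus is at least $5/9$.
A cluster with one mode and one index has surplus at least $0$.
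A cluster with one mode and several indices satisfies the hypothesis of (c), as $K$ is not a face.
Its surplus is at least $-\frac59+\frac23\cdot\frac{25}9>\frac59$.
Summing over the clusters, and using (a) for the face with two elements, proves (e).

\subsubsection*{Summing over supports.}
Only critical faces can have $\ex(K)<0$.
Their deficit is at most $5$ for a pair and $10$ for a triple.
If $J$ is critical, \eqref{eq:total} is thus at least $41-5=36$ or $241-25=216$.
For noncritical $J$ we show that all deficits are compensated.
There are none if $|J|\le1$.

If $J$ has a large index $j$, assign to each critical face $I$ the set $K=I\cup\{j\}$.
These sets are distinct, and (d) or (e) gives $\ex(K)\ge\frac59u_K\ge35$.

Otherwise all indices are small and $|J|\ge4$.
It suffices to show that every set $K$ of four indices compensates all critical faces inside it.
Assume there is one, and note that $u_K=81$.
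The total deficit inside $K$ is at most $6\cdot5+4\cdot10=70$.
If $K$ is a face, then $\ex(K)\ge85$.
If it is not, and it contains at most one face of size three, the deficit is at most $40$ and $\ex(K)\ge45$.
In the remaining case, (a) gives two different modes with three indices each.
Then (b) yields $\ex(K)\ge2\cdot375-540=210$.
\qed

\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection*{Statement (1): upper bound.}
If $S$ becomes empty, both automata reject.
Otherwise the index of the head never decreases, so the head is eventually a fixed $C_i$.
If $\tau_i=\tA$, K\"onig's lemma gives a run that stays in $C_i$, and both automata accept.

Now let $\tau_i\ne\tA$.
If $\tau_i=\tD$, the reached states of $C_i$ lie on finitely many deterministic paths.
So $c_0$ occurs infinitely often exactly if an accepting run stays in $C_i$.
For the other types $c_0$ occurs finitely often.
Every other SCC in which an accepting run can stay is covered by Lemma~\ref{lem:list} or Lemma~\ref{lem:tree}.
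So the DELA is equivalent to $\A$.
This argument holds for all admissible budgets and for the one-probe variant.

We count the macrostates with head $C_i$.
For type $\tA$ they are just sets.
A head of type $\tR$ or $\tD$ contributes a nonempty subset, which is a singleton if $i=1$ and $\tau_1=\tD$.
A head of type $\tN$ starts with all states at the node $\varepsilon$, and afterwards each of its reached states has an offer.
It therefore never uses a position starting with $1$, and has at most $\hist(n_i)$ labellings.
A later SCC with $j\notin J_i$ contributes $\beta_j$.

No gap of a NAC is occupied, so probes lie in the SCCs indexed by $J_i$.
With one probe, either none of these SCCs is reached, or the probe lies in some $C_j$.
In that case there are $3^{n_j}-2^{n_j}$ pairs $\emptyset\ne O\subseteq S\cap C_j$, and the others contribute a subset each.
With separate probes, an SCC of two states has $1+5$ possibilities.
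Either way we get $\weak(J_i)$, and the total is $B(\sigma)$.

The SCC $C_1$ never has a list, so $c_0$, one probe and the lists use at most $2+2(n-1)$ colors.
Up to two more probes occur only if at least four more states have no list.
Lemma~\ref{lem:code} accounts for the remaining colors.
If we use one Rabin pair for each position instead, every disjunct can be written as a Rabin pair.

\subsubsection*{Statement (2): lower bound.}
Let $Q$ be the disjoint union of sets $C_j$ of sizes $n_j$, with $\iota\in C_1$.
The letters of $\A_\sigma$ are the marked relations on $Q$ with no edge to an earlier $C_j$ and with the following restriction inside each $C_j$: no edge is marked for type $\tR$, all edges are marked for type $\tA$, and the edges form a partial function for type $\tD$.
The transitions on a letter are its edges, and the marked ones are accepting.
This NBA has signature $\sigma$.

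Every set $S\subseteq Q$ is reached, subject only to $|S\cap C_1|\le1$ if $\tau_1=\tD$.
For every $x\in Q$ there is a word accepted from $x$ and from no other state, since $\tau_k\ne\tR$.
So each state of an equivalent DELA $\E$ determines the reached set.
This accounts for the first two terms of $B(\sigma)$.

Let $\tau_i\ne\tA$.
Fix a reachable set $P$ with head $C_i$ that avoids all $C_j$ with $j\in J_i$, and put $P_j=P\cap C_j$.
Let $\E_P$ consist of the states of $\E$ whose reached set equals $P$ outside $\bigcup_{j\in J_i}C_j$.
These classes are pairwise disjoint.
The class $\E_P$ is closed under the letters made of the following edges.
\begin{itemize}
\item On $P_i$: a letter of $\LH(P_i)$ if $\tau_i=\tN$, and the unmarked identity otherwise.
\item From one fixed state of $P_i$: unmarked edges to all of $P\setminus C_i$, and to an arbitrary set $Y_j\subseteq C_j$ for each $j\in J_i$.
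\item On $P_j$, for $j>i$ of type $\tD$ or $\tN$: a letter of $\LD(P_j)$ or $\LN(P_j)$.
\item On $C_j$, for $j\in J_i$: a fully marked relation.
\end{itemize}
Start in a state with reached set $P$.
Over these letters, $\E_P$ recognizes the $\oplus$ of the languages just named and of the $\LW(C_j)$ for $j\in J_i$.
Lemmas~\ref{lem:product} and~\ref{lem:sum} give
\[
|\E_P|\ge\eta\cdot\weak(J_i)\prod_{j>i,\ \tau_j=\tD}|P_j|!\prod_{j>i,\ \tau_j=\tN}f(|P_j|),
\]
where $\eta=h(|P_i|)$ if $\tau_i=\tN$ and $\eta=1$ otherwise.
Summing over $P$ gives the term of $B(\sigma)$ for $i$.
\qed

\subsection{Proof of Corollary~\ref{cor:classes}}

For all upper bounds we use the one-probe variant.

\subsubsection*{Statement (1).}
A macrostate is determined by a pair $O\subseteq S\cap W$, a list for each DAC, and a labelling for each NAC.
For an SCC without such data we take a fixed list or labelling of its reached states.
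This gives $U$.

For the lower bound let $x=|W|-1$; the case of one state is trivial.
Take the signature that lists $(\tR,1)$, the DACs, the NACs, and $(\tA,x)$ if $x>0$.
Its term for $i=1$ is $(3^x-2^x+1)U/3^{x+1}$.
This is at least $\frac29U$ because $2^x-1\le3^{x-1}$.

\subsubsection*{Statement (2): weak NBAs.}
Let $r$ states lie in SCCs of type $\tR$, and let $x=n-r$.
A set $S$ without such states carries no probe.
So there are at most $2^x+(2^r-1)(3^x-2^x+1)$ macrostates.
For $r=0$ this is $2^n\le3^{n-1}+1$.
For $r\ge1$ it is at most $(2^r-1)3^x+1\le3^{n-1}+1$.
The value is attained by $((\tR,1),(\tA,n-1))$, or by $((\tA,1))$ if $n=1$.

\subsubsection*{Statement (3): elevator NBAs.}
A signature $((\tau,1),(\tD,n-1))$ has $B\le\lst(n-1)+2^{n-1}$, with equality for $\tau=\tR$.
In any other signature, let $s$ be the number of states in DACs other than $C_1$.
The SCC $C_1$ contributes only a subset.
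Concatenating lists shows that $\lst(x)\lst(y)\le\lst(x+y)$.

If $s=n-1$, there are at least two such DACs.
For some $x,y\ge1$ with $x+y=n-1$, the number of macrostates is then at most
$2\lst(x)\lst(y)\le2e^2(n-2)!\le9\lst(n-2)$.
If $s\le n-2$, it is at most $3^{n-s}\lst(s)\le\max\{3^n,9\lst(n-2)\}$, since $\lst(s+1)=(s+1)\lst(s)+1$.
For $n\ge10$ both bounds are less than $\lst(n-1)$.
\qed

\subsection{Proof of Theorem~\ref{thm:width} and Corollary~\ref{cor:width}}

\subsubsection*{Statement (1): upper bound.}
Use the one-probe variant with budgets $\nu_j$, and encode macrostates as in Corollary~\ref{cor:classes}(1).
By Lemma~\ref{lem:tree}, at most $4^\nu\Phi_0$ macrostates have no probe.
For those with the probe in $C_j$, the factor $(2\nu_j+2)^{n_j}$ becomes $(2\nu_j+3)^{n_j}$.
The colors are counted as before.

\subsubsection*{Statement (2): lower bound.}
Restrict $\A_\sigma$ to the letters in which, inside each NAC $C_j$, at most $\nu_j$ states have an outgoing unmarked edge.
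The signature is unchanged, and $C_j$ has width at most $\nu_j$.
We repeat the proof of Theorem~\ref{thm:main}(2) for the head $C_1$, with $\LN^{\nu_j}$ in place of $\LN$.
The head contributes $2^{n_1}-1\ge2^{n_1}/2$.

Apply~\eqref{eq:N} with $\mu=1$ and then~\eqref{eq:H}, and discard $\LN^0(V)$ by restricting it to the empty relation.
Doing this $\nu_j$ times gives
\[
\sz(\LN^{\nu_j}(P_j)\oplus L')\ge\sum\sz(\LN^0(R)\oplus L').
\]
The sum ranges over the splittings of $P_j$ into disjoint sets $Z_1,V_1,\dots,Z_{\nu_j},V_{\nu_j},R$ with all $Z_l$ nonempty.
Each summand is at least $\sz(L')$.
As $P_j$ varies, the splittings are the maps from $C_j$ to $2\nu_j+2$ classes that use $\nu_j$ prescribed classes.
Their number is at least
\[
\nu_j!\,(2\nu_j+2)^{n_j-\nu_j}\ge14^{-\nu_j}(2\nu_j+2)^{n_j}.
\]
If each splitting has weight $2^{|R|}$, the same estimate holds with $2\nu_j+3$.
Both estimates use $\nu_j!\ge(\nu_j/e)^{\nu_j}$, $2\nu_j+3\le5\nu_j$ and $5e<14$.

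We obtain three kinds of lower bound.
\begin{itemize}
\item Fix the reached sets in the SCCs of type $\tA$ too, and allow no edges inside them.
This gives $\frac12 14^{-\nu}\Phi_0$.
\item Do the same, but treat one NAC $C_j$ last.
Inequality~\eqref{eq:N} with $\mu=\nu=0$ gives $\sz(\LN^0(R))\ge\max\{1,2^{|R|}-1\}\ge2^{|R|}/2$.
We get $\frac14 14^{-\nu}\Phi_0\big(\frac{2\nu_j+3}{2\nu_j+2}\big)^{n_j}$.
\item Use Lemma~\ref{lem:sum} for $J_1$.
In both cases of its definition, $\weak(J_1)\ge\frac12\prod_{l\in J_1}2^{n_l}\cdot\sum_{j\in J_1}(3/2)^{n_j}$.
We get $\frac14 14^{-\nu}\Phi_0\sum_{j\in J_1}(3/2)^{n_j}$.
\end{itemize}
There are at most $\nu+2$ bounds, and their sum is at least $\frac14 14^{-\nu}\Phi$.
The largest of them proves the statement.

\subsubsection*{Corollary~\ref{cor:width}.}
Lemma~\ref{lem:tree} applies to DACs as well, so we may treat them like NACs.
With budgets equal to the widths, Lemma~\ref{lem:tree}(2) gives at most $4^\nu(2\nu+3)^n$ macrostates.
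For the lower bound, apply Theorem~\ref{thm:width}(2) to $((\tR,1),(\tN,n-1))$, or Corollary~\ref{cor:classes}(2) if $\nu=0$.
\qed

\subsection{Proof of Theorem~\ref{thm:colors}}

If the DELA has $B(\sigma)$ states, every bound in the proof of Theorem~\ref{thm:main}(2) is an equality.
The class $\E_Q$ is then a DELA $\E$ for $\LN(C)$, where $|C|=n$, with exactly $f(n)$ states.
Each of its states accepts $\LN(C)$.
We recover the tree structure inside $\E$ and derive a cover-free family of color sets from it.

\subsubsection*{Placements.}
A \emph{$T$-placement} is a map $t$ from $C$ to the nodes and gaps of a tree $T$ that occupies every node.
For a letter $m$, let $tm$ be the result of Move, with all of $C$ reached.
It is \emph{defined} if every node is still occupied.
Any $T$-placement $t$ leads to any other $t'$ by one letter.
For this, join $t^{-1}(v)$ to $t'^{-1}(v)$ by unmarked edges and to $t'^{-1}(v^-)$ by marked edges, for all nodes $v$.

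For a tree $T'\subseteq T$, the $T'$-placement $t|T'$ replaces each position outside $T'$ by its prefix that is a gap of $T'$.
This replacement is monotone and maps offers to offers.
So $(tm)|T'=(t|T')m$ whenever $tm$ is defined.

For $|v|<n$, let $T_v$ be the set of prefixes of $v$, and $T_v^\circ=T_v\setminus\{v\}$.
We define sets $Y_v$ and $X_v$ by induction on $|v|$.
Let $X_v^\circ$ be the set $X_{v'}$ of the parent $v'$ of $v$.
For $v=\varepsilon$, let it contain the pairs $(t,q)$ with $t$ the only $\emptyset$-placement and $q$ any state.
\begin{itemize}
\item Consider the triples $(t,O,q)$ with $(t,q)\in X_v^\circ$ and $\emptyset\ne O\subseteq t^{-1}(v)$.
A letter $m$ leads to $(tm,\ m(O)\cap(tm)^{-1}(v),\ qm)$ if this is again such a triple.
Let $Y_v$ be a bottom SCC.
\item Consider the pairs $(t,q)$ where $t$ is a $T_v$-placement and $(t|T_v^\circ,\ t^{-1}\{v0,v\},\ q)\in Y_v$.
By (M1) and (M2), a defined move $(t,q)\to(tm,qm)$ projects to an edge of $Y_v$, so it leads to such a pair.
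Let $X_v$ be a bottom SCC.
Every $T_v$-placement occurs in it.
\end{itemize}

\subsubsection*{The state determines the other coordinates.}
Assume this for $X_v^\circ$.
Suppose $(t,O,q),(t,O',q)\in Y_v$ and $x\in O\setminus O'$.
Let $s_{t,x}$ consist of unmarked loops at the states on nodes and a marked loop at $x$.
Take two loops $z,u$ starting with this letter.
As $x\in O$, the word $z^\omega$ is accepted.
By (M1), a path of $u^\omega$ with infinitely many marks eventually stays at one gap.
It then passes through $x$ at the start of each copy of $u$ and stays in the tracked set.
This would give $x\in O'$, so $u^\omega$ is rejected, a contradiction.

Now suppose $(t,q),(t',q)\in X_v$ and $t\ne t'$.
They project to the same triple, so by symmetry some $x$ has $t(x)=v$ and $t'(x)=v0$.
Take two loops that start with the letter consisting of unmarked loops at $x$ and at the states on $T_v^\circ$.
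By (M1), every infinite path of $z^\omega$ eventually stays at a node, so $z^\omega$ is rejected.
By (M2), $u$ has a path from $x$ to $x$ with a mark, so $u^\omega$ is accepted.
This is again a contradiction.

\subsubsection*{Every pair lifts.}
Let $t$ be a $T_v$-placement.
Consider the letters with unmarked loops at the states on nodes, all marked edges from $t^{-1}(y)$ to $t^{-1}(y^-)$ for each node $y$, and arbitrary edges inside each gap.
They fix $t$, and over them the language is $\bigoplus_g\LN(t^{-1}(g))$, where $g$ ranges over the gaps.
By Lemma~\ref{lem:product}, at least $\prod_gf(|t^{-1}(g)|)$ states occur with $t$ in $X_v$.

Equality holds, by induction starting from the $f(n)$ states of $X_\varepsilon^\circ$.
Indeed, let $t^\circ$ be a $T_v^\circ$-placement that occupies $v$.
The state sets of its refinements are disjoint subsets of the state set of $t^\circ$.
By~\eqref{eq:rec}, their lower bounds add up to the size of that set.
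This also shows that every $(t^\circ,q)\in X_v^\circ$ that occupies $v$ is the restriction of a pair in $X_v$.

For a tree $T$ with $|T|\le n$, let $Z_T$ consist of the pairs $(t,q)$ where $t$ is a $T$-placement and $(t|T_v,q)\in X_v$ for all $v\in T$.
This set is closed under defined moves.
It is nonempty by induction on $|T|$: to add a node $v$, move to a placement that occupies the gap $v$, and lift.

\subsubsection*{A cover-free family.}
Let $n$ be large, $d=\lceil2\log_2n\rceil$ and $r=\lfloor n/(d+1)\rfloor-1$.
For $|v|=d$, let $\Gamma_v$ be the set of colors that occur on no transition used by $Y_v$.
We claim that $\Gamma_{v_0}\not\subseteq\Gamma_{v_1}\cup\dots\cup\Gamma_{v_r}$ for distinct $v_0,\dots,v_r$ of length $d$.

Let $T=T_{v_0}^\circ\cup T_{v_1}\cup\dots\cup T_{v_r}$.
It has fewer than $n$ nodes, and $v_0$ is one of its gaps.
In a bottom SCC of $Z_T$, choose $(t,q)$ that occupies $v_0$.
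Let $c$ label a closed walk at $(t,q)$ whose first letter has only the unmarked loops at the states on nodes.
This walk projects into $Y_{v_i}$ for every $i\ge1$, so it sees no color of $\Gamma_{v_1}\cup\dots\cup\Gamma_{v_r}$.

Put $t^\circ=t|T_{v_0}^\circ$.
By lifting, some triple $(t^\circ,O,q)$ is in $Y_{v_0}$.
Let $z$ label a closed walk at this triple that starts with $s_{t^\circ,x}$ for some $x\in O$ and traverses all edges of $Y_{v_0}$.
As above, $z^\omega$ is accepted.
A path of $(zc)^\omega$ with infinitely many marks would eventually stay at a gap of $T_{v_0}^\circ$.
The first letter of $z$ forces this gap to be $v_0$, and the first letter of $c$ ends every path at $v_0$.
So $(zc)^\omega$ is rejected.
Hence $c$ sees a color that $z$ does not see, that is, a color of $\Gamma_{v_0}$.
This proves the claim.

Let $\kappa$ be the number of colors, and assume $\kappa\le2^d-r$, since otherwise $\kappa\ge n^2-n$.
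At most $\kappa$ of the sets $\Gamma_v$ contain a color that lies in no other set.
Choose $r$ sets without such a color.
The $i$-th of them has more than $r-i+1$ colors outside the previous $i-1$ sets, as otherwise it would be covered by $r$ other sets.
Thus $\kappa\ge r^2/2=\Omega(n^2/\log^2n)$.
\qed

\end{document}
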